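\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mon}{Mon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BBB}{\mathrm{(BBB)}}
\newcommand{\BAA}{\mathrm{(BAA)}}
\newcommand{\ABA}{\mathrm{(ABA)}}
\newcommand{\AAB}{\mathrm{(AAB)}}
\newcommand{\idir}{\check{\imath}_{dir}^{\,*}}
\newcommand{\iind}{\check{\imath}_{ind}^{\,*}}

\title{Mirror transforms of brane involutions: a uniform proof}
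\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Franco, Jardim and Menet showed that a brane involution of an irreducible holomorphic symplectic manifold can be carried to the hyperk\"ahler mirror in six situations, and that a seventh is impossible.

We give a simpler proof of their theorem. The six situations are instances of one condition: the hyperbolic plane and the B-field that define the mirror lie in the same eigenspace. One commutation relation then gives the type, and one application of the Torelli theorem gives the involution. The seventh situation is excluded by the signature of the lattice. The same argument yields two further transforms, which exchange the types $\BBB$ and $\ABA$.
\end{abstract}

\centerline{\small{AMS Classification 2020: 14J42, 14J33, 14J50}}

\tableofcontents

\section{Introduction}

Mirror symmetry is expected to act on branes as well as on the manifolds that contain them. In hyperk\"ahler geometry, the branes of Kapustin and Witten \cite{KW} are labelled by three letters, one for each K\"ahler structure: B for complex and A for lagrangian. The fixed loci of \emph{brane involutions}, the isometric involutions that preserve each of the three complex structures up to sign, are basic examples.

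Voisin \cite{Voisin} constructed mirror pairs of antisymplectic involutions on K3 surfaces. They fit into the lattice-polarized mirror symmetry of Dolgachev \cite{Dolgachev}, which Camere \cite{Camere} carried over to irreducible holomorphic symplectic (IHS) manifolds. Working with the mirror map of Huybrechts \cite{HuyMirror}, Franco, Jardim and Menet treated brane involutions of all four types. Their main theorem \cite[Theorem 4.13]{FJM}, summarized by the table in their introduction, produces a \emph{direct} mirror involution in four cases and an \emph{indirect} one in two, and rules out the indirect one for type $\ABA$.

Their proof, the only one of the full statement that we know, has four parts. The indirect involution is glued together on the lattice by Nikulin's theory of discriminant forms \cite{Nikulin}. The types come from a check of the six cases, which is left to the reader. The lattice involution is made geometric by the Torelli theorem, after a hyperk\"ahler rotation chosen according to its type. The $\ABA$ case is excluded by an obstruction coming from the orientation of positive three-spaces.

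\medskip

In this article we prove the whole theorem [Theorem \ref{tm main}] without discriminant forms, without the orientation obstruction, and without separating the types. Write a type as a triple of signs $(s_1,s_2,s_3)$, with $+$ for B and $-$ for A. In every case, the lattice involution acts as a scalar on the space spanned by the hyperbolic plane and the B-field. It therefore commutes with the linear maps that define the mirror [Lemma \ref{lm signs}], and this gives the rule
\[
\begin{tabular}{|c|c|c|}
\hline
Construction & Type on $X$ & Type on the mirror \\
\hline
Direct & $(s_1,s_2,s_3)$ & $(s_3,s_2,s_1)$ \\
\hline
Indirect & $(s_1,s_2,s_3)$ & $(-s_3,s_2,-s_1)$ \\
\hline
\end{tabular}
\]
The same lemma shows that the scalar must be $s_2$, which settles the excluded case. We then apply the Torelli theorem once, between the mirror and either itself or its conjugate [Lemma \ref{lm realization}]. Like the original proof, ours rests on the Torelli theorem, in the same form, and on the existence of the twistor family. It uses no result of \cite{FJM}.

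Three of the devices below are borrowed. The expression of the indirect involution as a product $\tau\circ i^*$ is Voisin's definition for K3 surfaces; see \cite{Voisin} and \cite[Section 2]{GW}. Lemma \ref{lm realization} corresponds to \cite[Lemma 4.12]{FJM}, and its proof through the conjugate manifold follows the idea of the antiholomorphic Torelli theorem of Cattaneo and Fu \cite[Theorem 5.7]{CF}. The nonvanishing that opens the proof of Lemma \ref{lm signs} is classical; compare \cite[Lemma 4.1]{Dolgachev}. Our contribution is to reduce all the cases, including the excluded one, to Lemma \ref{lm signs}.

Section \ref{sc examples} is not needed for the proof. There we obtain two transforms which are absent from the original table, and we note that the assumptions of the theorem on automorphisms and monodromy hold for all manifolds of $\mathrm{K3}^{[n]}$-type.

\section{Preliminaries}

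\subsection{IHS manifolds and parallel transport}

An \emph{IHS manifold} is a compact, simply connected K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of one symplectic form. The Beauville--Bogomolov form makes $H^2(X,\ZZ)$ a lattice of signature $(3,b_2-3)$. A \emph{hyperk\"ahler structure} on $X$ is given by a holomorphic symplectic form $\sigma_X$ and a K\"ahler class $\omega_X$. Its \emph{triple} consists of the real cohomology classes
\[
(x_1,x_2,x_3):=(\omega_X,\ \Ree\sigma_X,\ \Ima\sigma_X).
\]
They span a positive definite three-space, whose orthogonal complement is therefore negative definite.

By the Calabi--Yau theorem, $\omega_X$ is the class of a unique Ricci-flat K\"ahler metric $g$. This metric is hyperk\"ahler, with complex structures $J_1$, $J_2$, $J_3=J_1J_2$, where $J_1$ is that of $X$. They can be chosen so that the class of the K\"ahler form $\omega_k$ of $(g,J_k)$ is a positive multiple of $x_k$. We write
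\[
X^{+}:=(X,J_1),\qquad X^{-}:=(X,-J_1).
\]

A map $H^2(X,\ZZ)\to H^2(Y,\ZZ)$ is a \emph{parallel transport operator} if, for some smooth proper family of IHS manifolds over an analytic base and some identifications of $X$ and $Y$ with two fibres, it is the transport along a path in the base. Those from $X$ to itself form the group $\Mon^2(X)$. A \emph{marking} is an isometry $\varphi$ from $H^2(X,\ZZ)$ to a fixed lattice $\Gamma$. We use three standard facts; see \cite[Section 1]{HuyBasic} and \cite[Section 1.1]{Markman}.

\begin{itemize}
\item[(P1)] Parallel transport operators are isometries. They include pull-backs by isomorphisms, and are closed under inversion and composition.

\item[(P2)] If $(X,\varphi)$ and $(Y,\psi)$ lie in one connected component of the moduli space of marked IHS manifolds, then $\psi^{-1}\circ\varphi$ is a parallel transport operator. Indeed, a path between them is covered by finitely many Kuranishi spaces, and the marking is flat over each.

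\item[(P3)] The identity $H^2(X^+,\ZZ)\to H^2(X^-,\ZZ)$ is a parallel transport operator. Indeed, $X^+$ and $X^-$ are two fibres of the twistor family, which is differentiably the product $X\times\PP^1$.
\end{itemize}

We also need the Torelli theorem of Verbitsky, Huybrechts and Markman.

\begin{theorem}[\cite{Markman}, Theorem 1.3(2)]\label{tm Torelli}
Let $Z$ and $Z'$ be IHS manifolds. Suppose that a parallel transport operator $\theta:H^2(Z,\ZZ)\to H^2(Z',\ZZ)$ is an isomorphism of Hodge structures and takes a K\"ahler class to a K\"ahler class. Then $\theta=f^*$ for an isomorphism $f:Z'\to Z$.
\end{theorem}

\subsection{Brane involutions and their signs}

A \emph{brane involution} of $(X,\sigma_X,\omega_X)$ is an isometry $i$ of $g$ such that $i^2=\id$ and $i^*J_k=s_kJ_k$ for $k=1,2,3$, with $s_k=\pm1$. Its \emph{type} is $(s_1,s_2,s_3)$. The relation $J_3=J_1J_2$ forces $s_1s_2s_3=1$, so the types are
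\[
\BBB=(+,+,+),\quad \BAA=(+,-,-),\quad \ABA=(-,+,-),\quad \AAB=(-,-,+).
\]
Such an involution satisfies $i^*\omega_k=s_k\omega_k$ and is an isomorphism $X^{s_1}\to X$. Hence, by (P1) and (P3),
\begin{equation}\label{eq i}
i^*x_k=s_kx_k\qquad\text{and}\qquad i^*\in\Mon^2(X).
\end{equation}
We denote by $T$ and $S=T^\perp$ the invariant and anti-invariant lattices of $i^*$.

\section{Brane involutions on the mirror}

\subsection{The hyperk\"ahler mirror}

We recall the definitions of \cite[Section 4.1]{FJM}. Let $(X,\sigma_X,\omega_X,\varphi)$ be a marked IHS manifold with a hyperk\"ahler structure. From now on, cohomology lattices are identified with $\Gamma$ through the markings.

Fix an embedded hyperbolic plane $U=\ZZ v\oplus\ZZ v^*\subset\Gamma$, with $v^2=(v^*)^2=0$ and $v\cdot v^*=1$. As $U$ is unimodular, $\Gamma=U\oplus M$ with $M=U^\perp$. Let $\pr$ be the orthogonal projection to $M$, extended linearly. In $\Gamma_\RR$ we have $v^\perp=M_\RR\oplus\RR v$. Fix also a B-field $\beta\in\Gamma_\RR$. The mirror is defined only for \emph{admissible} data, that is, when
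\begin{equation}\label{eq admissible}
x_1,\ x_3,\ \beta\ \in\ v^\perp.
\end{equation}
In that case, a \emph{hyperk\"ahler mirror} of $X$ according to $U$ and $\beta$ is a marked IHS manifold $(Y,\psi)$ in the connected component of $(X,\varphi)$, with a hyperk\"ahler structure whose classes are
\begin{align*}
\sigma_Y&=\pr(\beta+\sqrt{-1}\,x_1)-\tfrac12(\beta+\sqrt{-1}\,x_1)^2\,u+u^*,\\
\omega_Y&=\epsilon\,\bigl(\pr(x_3)-(x_3\cdot\beta)\,v\bigr).
\end{align*}
The sign $\epsilon=\pm1$ is the one that puts $\omega_Y$ in the positive cone; its value plays no role here. The usual convention is $(u,u^*)=(v,v^*)$, as in \cite[Proposition 1.1]{GW}, while the formula displayed in \cite{FJM} has $(u,u^*)=(v^*,v)$. The proof covers both.

We set
\[
W:=U_\RR+\RR\beta,\qquad L_w(x):=\pr(x)-(x\cdot\beta)\,w\quad\text{for } w\in U,\ x\in\Gamma_\RR.
\]
Note that $L_w(v)=0$. Taking the real and imaginary parts of $\sigma_Y$, we see that the triple $(y_1,y_2,y_3)$ of $Y$ satisfies
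\begin{equation}\label{eq mirror}
y_1=\epsilon L_v(x_3),\qquad y_2\in W,\qquad y_3=L_u(x_1).
\end{equation}
Nothing else about the formulas will be used.

\subsection{The direct and indirect transforms}

Let $i$ be a brane involution of $X$ of type $(s_1,s_2,s_3)$, and let $Y$ be a hyperk\"ahler mirror of $X$. Two involutions of $H^2(Y,\ZZ)=\Gamma$ are considered in \cite[Section 4.3]{FJM}. The \emph{direct} one is $\idir:=i^*$. The \emph{indirect} one is defined when $U\subset S$, by
\begin{equation}\label{eq indirect}
\iind=-\id\ \text{ on } U\oplus T,\qquad \iind=\id\ \text{ on } M\cap S.
\end{equation}
These sublattices span $\Gamma_\RR$. Put $\tau:=\id_U\oplus(-\id_M)$. When $U\subset S$ we have $T\subset M$, so the isometry $\tau\circ i^*$ of $\Gamma$ satisfies \eqref{eq indirect}. Thus
\[
\iind=\tau\circ i^*,
\]
and no gluing is required. The following lemma contains all the linear algebra of the proof.

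\begin{lemma}\label{lm signs}
\begin{enumerate}
\item[(1)] If $i^*v=ev$ with $e=\pm1$, then $e=s_2$.
\item[(2)] Let $(\theta,\kappa)$ be either $(i^*,1)$ or $(\tau\circ i^*,-1)$. If $\theta$ acts on $W$ as a scalar, then
\[
(\theta y_1,\ \theta y_2,\ \theta y_3)=(\kappa s_3\,y_1,\ s_2\,y_2,\ \kappa s_1\,y_3).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The nonzero isotropic vector $v$ cannot lie in the negative definite space $\langle x_1,x_2,x_3\rangle^\perp$. So $x_2\cdot v\neq0$ by \eqref{eq admissible}. Since $x_2\cdot v=i^*x_2\cdot i^*v=s_2e\,(x_2\cdot v)$, we get $e=s_2$.

(2) The scalar is $\pm1$ because $\theta$ is an isometry, and it equals $s_2$ by (1), because $\tau v=v$. In particular $\theta y_2=s_2y_2$. As $\theta$ preserves $U$, it commutes with $\pr$. Moreover $\theta x\cdot\beta=s_2(x\cdot\beta)$ and $\theta w=s_2w$ for $w\in U$. Therefore
\[
\theta\circ L_w=L_w\circ\theta.
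\]
For $k=1,3$ we have $\theta x_k\equiv\kappa s_kx_k$ modulo $\RR v$, since $x_k\in v^\perp$ and $\tau$ acts as $-1$ on $v^\perp/\RR v$. As $L_w(v)=0$, it follows that $\theta L_w(x_k)=\kappa s_kL_w(x_k)$. We conclude by \eqref{eq mirror}.
\end{proof}

To pass from the lattice to the manifold, we make the same assumption as \cite[Hypothesis 2]{FJM}.

\begin{hypothesis}\label{hyp}
The identity is the only automorphism of $X$ that acts trivially on $H^2(X,\ZZ)$.
\end{hypothesis}

The group of automorphisms acting trivially on $H^2$ is a deformation invariant of IHS manifolds \cite[Theorem 2.1]{HT}. So the hypothesis holds for $Y$ if it holds for $X$.

\begin{lemma}\label{lm realization}
Assume Hypothesis \ref{hyp}. Let $\theta\in\Mon^2(Y)$ satisfy $\theta^2=\id$ and $\theta y_k=t_ky_k$, for signs $t_k$ with $t_1t_2t_3=1$. Then $\theta$ is induced by a brane involution of $Y$ of type $(t_1,t_2,t_3)$.
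\end{lemma}

\begin{proof}
By (P1) and (P3), $\theta$ is a parallel transport operator from $Y$ to $Y^{t_1}$. The class $\theta\omega_Y=t_1\omega_Y$ is K\"ahler on $Y^{t_1}$. The class
\[
\theta\sigma_Y=t_2\,(y_2+\sqrt{-1}\,t_1y_3)
\]
spans $H^{2,0}(Y^{t_1})$, so the isometry $\theta$ is an isomorphism of Hodge structures. By Theorem \ref{tm Torelli}, $\theta=f^*$ for an isomorphism $f:Y^{t_1}\to Y$. As a self-map of $Y$, the square $f^2$ is holomorphic and acts trivially on $H^2(Y,\ZZ)$. Hence $f^2=\id$.

Let $g$, $J_k$ and $\omega_k$ now refer to $Y$. Both $g$ and $f^*g$ are Ricci-flat K\"ahler metrics on $Y^{t_1}$ of class $t_1\omega_Y$, so $f^*g=g$. The cohomologous forms $f^*\omega_k$ and $t_k\omega_k$ are then both harmonic, hence equal. Thus $f^*J_k=t_kJ_k$.
\end{proof}

We can now prove the theorem of Franco, Jardim and Menet.

\begin{theorem}[\cite{FJM}, Theorem 4.13]\label{tm main}
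Let $i$ be a brane involution of a marked IHS manifold $(X,\sigma_X,\omega_X,\varphi)$ satisfying Hypothesis \ref{hyp}, and let $(Y,\sigma_Y,\omega_Y,\psi)$ be its hyperk\"ahler mirror according to $U$ and $\beta$. Consider the following table.
\[
\begin{tabular}{|c|c|c|c|}
\hline
Construction & Type of $i$ & Position of $U$ and $\beta$ & Type of $\check{\imath}$\\
\hline
Direct & $\BBB$ & $U\subset T$, \ $\beta\in T_\RR$ & $\BBB$\\
Direct & $\BAA$ & $U\subset S$, \ $\beta\in S_\RR$ & $\AAB$\\
Direct & $\ABA$ & $U\subset T$, \ $\beta\in T_\RR$ & $\ABA$\\
Direct & $\AAB$ & $U\subset S$, \ $\beta\in S_\RR$ & $\BAA$\\
\hline
Indirect & $\BAA$ & $U\subset S$, \ $\beta\in T_\RR$ & $\BAA$\\
Indirect & $\AAB$ & $U\subset S$, \ $\beta\in T_\RR$ & $\AAB$\\
\hline
\end{tabular}
\]
In each direct row, $\idir$ is induced by a brane involution $\check{\imath}$ of $(Y,\sigma_Y,\omega_Y)$ of the type shown. In each indirect row, the same holds for $\iind$, provided that $\iind\in\Mon^2(Y)$.

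If $i$ has type $\ABA$, then no hyperk\"ahler mirror of $X$ carries an involution inducing $\iind$.
\end{theorem}

\begin{proof}
Let $(\theta,\kappa)=(\idir,1)$ in the direct rows and $(\theta,\kappa)=(\iind,-1)$ in the indirect rows. Then $\theta$ is an involution in $\Mon^2(Y)$: in the direct rows by \eqref{eq i}, (P1) and (P2), and in the indirect rows by assumption.

The third column says that $U$ and $\beta$ lie in one eigenspace of $\theta$; for the indirect rows, see \eqref{eq indirect}. By Lemmas \ref{lm signs}(2) and \ref{lm realization}, $\theta$ is induced by a brane involution of type $(\kappa s_3,s_2,\kappa s_1)$. This is the last column.

Finally, the indirect involution requires $U\subset S$, so that $i^*v=-v$. If a mirror according to $U$ exists, Lemma \ref{lm signs}(1) gives $s_2=-1$, and $i$ is not of type $\ABA$.
\end{proof}

\begin{remark}
For type $\ABA$, we have shown that a plane $U\subset S$ is never admissible, whatever $\beta$ is. So the last assertion needs no regularity assumption on the involution. The argument of \cite{FJM} places both $y_1$ and $y_3$ in $(M\cap S)_\RR$ and then appeals to orientations. That configuration cannot occur in the first place, as $M\cap S$ has only one positive direction.

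One might instead apply \eqref{eq indirect} to the data of the $\ABA$ row, where $U\subset T$. The result is $-i^*$, which by Lemma \ref{lm signs}(2) sends $\sigma_Y$ to $-\overline{\sigma}_Y$ and fixes $\omega_Y$. It is not induced by a holomorphic map, by the first property, nor by an antiholomorphic map, by the second.
\end{remark}

\section{Some further examples}\label{sc examples}

\subsection{Exchanging $\BBB$ and $\ABA$-involutions}

Lemma \ref{lm signs} does not require $U\subset S$, so the product $\tau\circ i^*$ can also be used when $U\subset T$.

\begin{example}\label{ex new}
Let $X$, $Y$ and $i$ be as in Theorem \ref{tm main}, with $U\subset T$ and $\beta\in S_\RR$. If $\tau\circ i^*\in\Mon^2(Y)$, then $\tau\circ i^*$ is induced by a brane involution of $Y$. Its type is $\ABA$ if $i$ has type $\BBB$, and $\BBB$ if $i$ has type $\ABA$.
\end{example}

\begin{proof}
Since $i^*$ preserves $U$, it commutes with $\tau$, so $\tau\circ i^*$ is an involution. It is the identity on $U$ and on $S\subset M$, hence on $W$. Lemmas \ref{lm signs}(2) and \ref{lm realization} give a brane involution of type $(-s_3,s_2,-s_1)$.
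\end{proof}

For $i=\id$ this is the $\ABA$-involution constructed separately at the end of \cite[Section 4.3]{FJM}.

\subsection{Manifolds of $\mathrm{K3}^{[n]}$-type}

It is noted in \cite[Remark 4.14]{FJM} that the monodromy condition is automatic for K3 surfaces, and for $\mathrm{K3}^{[n]}$-type when $n=2$ or $n-1$ is a prime power. The product formula removes the restriction on $n$.

\begin{example}
If $X$ is of $\mathrm{K3}^{[n]}$-type with $n\geq2$, then Hypothesis \ref{hyp} and the monodromy conditions of Theorem \ref{tm main} and Example \ref{ex new} hold.
\end{example}

\begin{proof}
Hypothesis \ref{hyp} holds for Hilbert schemes of points on K3 surfaces \cite[Proposition 10]{Beauville}, hence for their deformations. As $i^*\in\Mon^2(Y)$, it remains to show that $\tau\in\Mon^2(Y)$. By \cite[Lemma 9.2]{Markman}, this group consists of the isometries that preserve the orientation of positive three-spaces and act as $\pm1$ on $\Gamma^*/\Gamma$. On the sum of a positive line in $U_\RR$ and a positive plane in $M_\RR$, the determinant of $\tau$ is $1$. On $\Gamma^*/\Gamma=M^*/M$ it acts as $-1$.
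\end{proof}

\end{document}
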